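# Exact long-time subdiffusion law for the Caputo fractional standard map with weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Caputo fractional standard map (C-fSM) is a kicked rotor with power-law memory, with kick strength $K$ and order $1<\alpha<2$. Simulations indicate that its average squared action grows as $n^{\mu(\alpha)}$, with a fitted exponent and prefactor. We prove such a law at fixed large $K$ and for all times, when the kicks carry Gaussian noise whose relative size may be as small as $K^{-2+\epsilon}$. For $3/2<\alpha<2$ the exponent is $\mu=2\alpha-3$, the prefactor takes its random-phase value to all orders in $1/K$, and the rescaled action converges to Riemann–Liouville fractional Brownian motion. For $\alpha\le3/2$ we also let the frequency of the kicking field fluctuate, with an amplitude that may be any fixed power of $1/K$. The growth is then logarithmic at $\alpha=3/2$ and saturates below it. The noiseless map is not covered.

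## I. PRELIMINARIES

A periodically kicked rotor acquires memory when its acceleration is replaced by a Caputo derivative of order $\alpha$. Sampling the motion at the kicks gives the C-fSM [1,2]. After its two recursions are summed, the map reads

$$
I_n=I_0-\sum_{i<n}\frac{(n-i)^{\alpha-2}}{\Gamma(\alpha-1)}F_i,\qquad
\theta_n=\theta_0+nI_0-\sum_{i<n}\frac{(n-i)^{\alpha-1}}{\Gamma(\alpha)}F_i, \tag{1}
$$

with $F_i=K\sin\theta_i$. The case $\alpha=2$ is Chirikov's standard map (CSM).

For $K\gg1$, Méndez-Bermúdez and Aguilar-Sánchez [3] observed subdiffusion numerically and proposed

$$
\langle I_n^2\rangle=I_0^2+\frac{K^2}{2}\frac{f(\alpha)}{[\Gamma(\alpha-1)]^2}\,n^{\mu(\alpha)}. \tag{2}
$$

They obtained $f$ and $\mu$ from fits and reported $0<\mu<1$ throughout $1<\alpha<2$. Their study of the dissipative C-fSM [4] is also phenomenological. The Riemann–Liouville map, by contrast, was found to diffuse normally [5].

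It is elementary to evaluate $\langle I_n^2\rangle$ if the phases are assumed independent and uniform. Justifying that assumption at long times is difficult even for the CSM, where the diffusion limit of Ref. [6] holds for times bounded by a small power of $K$. Weak noise is the usual regularization. Rechester and White used it to compute oscillating corrections of relative size $K^{-1/2}$ to the diffusion coefficient [7], and Blumenthal, Xue and Young used it to prove positive Lyapunov exponents [8]. These works concern Markov processes. In Eq. (1), the influence of a kick on later phases instead grows with time.

We have two aims: to show that the phases nevertheless forget the past at a summable rate, and to deduce $\mu$ and $f$. We use the kicks

$$
F_i=K\sin\theta_i-\sigma\xi_i,\qquad K^{-1+\epsilon}\le\sigma\le1, \tag{3}
$$

where $0<\epsilon<1$ and the $\xi_i$ are independent standard Gaussians. The average $\langle\cdot\rangle=\mathbb E$ is over the noise. All bounds are uniform in $(\theta_0,I_0)$, so $\theta_0$ may also be random, as in Ref. [3].

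**Theorem 1.** *Let $3/2<\alpha<2$ and $N\ge1$. There are $K_0$ and $C$, depending only on $\alpha,\epsilon,N$, such that the following holds for $K\ge K_0$.*

*(i) For every $n\ge1$,*

$$
\langle (I_n-I_0)^2\rangle=(1+\delta_n)\frac{K^2/2+\sigma^2}{[\Gamma(\alpha-1)]^2}\sum_{j=1}^n j^{2\alpha-4},\qquad
|\delta_n|\le C\big(K^{-N}+K^\epsilon n^{-1/2}\big). \tag{4}
$$

*(ii) There is a constant $D$, independent of $(\theta_0,I_0)$, such that*

$$
\lim_{n\to\infty}\frac{\langle I_n^2\rangle}{n^{2\alpha-3}}=\frac{D}{(2\alpha-3)[\Gamma(\alpha-1)]^2},\qquad
\Big|D-\frac{K^2}2-\sigma^2\Big|\le CK^{-N}. \tag{5}
$$

*(iii) At fixed $K$, the linearly interpolated process $n^{3/2-\alpha}I_{nt}$ converges in law in $C[0,1]$ to*

$$
\frac{\sqrt D}{\Gamma(\alpha-1)}\int_0^t(t-s)^{\alpha-2}\,d\mathcal B_s,
$$

*where $\mathcal B$ is standard Brownian motion.*

**Theorem 2.** *Let $1<\alpha\le3/2$ and fix $a\ge1$. In Eq. (3) replace $\sin\theta_i$ by $\sin(\theta_i+\phi_i)$, where*

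$$
\phi_{-1}=\phi_0=0,\qquad \phi_{i+1}-2\phi_i+\phi_{i-1}=\sigma_1\xi_i',\qquad K^{-a}\le\sigma_1\le1,
$$

*and the $\xi'_i$ are further independent standard Gaussians. Then Theorem 1(i) holds with $n^{-1/2}$ replaced by $n^{\alpha-2}$, and with constants that also depend on $a$.*

Theorem 1 is proved in Secs. II and III, and Theorem 2 at the end of Sec. III.

## II. ON THE EFFECTS OF THE PAST ON THE PHASES

Put

$$
\beta=\alpha-1,\quad \gamma=3-\alpha,\quad \kappa=\frac K{\Gamma(\alpha)},\quad \omega=\frac\sigma{\Gamma(\alpha)},\quad w_j=(1+j)^{-\gamma}.
$$

Since $\gamma>1$, we have $w*w\le Cw$. We also use

$$
b=\kappa^{\epsilon/4},\quad m=\lceil4/\epsilon\rceil,\quad \ell=\lceil b^{1/(4m+4)}\rceil,\quad \tau=\kappa^{-1+\epsilon}/5 .
$$

Throughout, $\kappa$ is large. Constants may depend on $\alpha$, $\epsilon$ and fixed auxiliary exponents. Unless stated otherwise, they do not depend on $\kappa$, $\sigma$, times or forces. The symbol $\|\cdot\|$ denotes the supremum norm of a function and the total variation of a measure.

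### A. The forced rotor

We identify sequences with their generating functions and set

$$
A_j=(j+1)^\beta,\qquad W=(1-z)^2A,\qquad y=1/W .
$$

Then $|W_j|\le Cw_j$.

**Lemma 1.** *The $y_j$ are the moments of a probability measure $\nu$ on $[0,1]$ which, near $t=1$, has a density comparable to $(1-t)^{\beta-1}$. For $d\ge0$, the coefficients of $(1-z)^dy$ satisfy*

$$
c^d_j=(-1)^d\int t^{j-d}(1-t)^d\,d\nu\quad(j\ge d),\qquad |c_j^d|\le C(1+j)^{-d-\beta}. \tag{6}
$$

*The coefficients of $1/A$ have $\ell^1$ norm at most $4$.*

*Proof.* The identity

$$
(j+1)^\beta-j^\beta=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty e^{-js}(1-e^{-s})s^{-1-\beta}ds
$$

gives $W(z)=\int\frac{1-z}{1-zt}\,d\nu_0(t)$ for a probability measure $\nu_0$ on $(0,1)$. Hence $y$ is analytic and positive on $(-\infty,1)$ and maps the upper half plane into itself. Every such function generates the moments of a finite positive measure on $[0,1]$ [9, Theorem 1]. Here the mass is $y_0=1$.

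We have $zA=\mathrm{Li}_{-\beta}(z)$, and $\mathrm{Li}_{-\beta}(z)-\Gamma(\alpha)(-\ln z)^{-\alpha}$ is analytic at $z=1$ [10]. Thus

$$
y(z)=(1-z)^{\beta-1}\,[1+O(|1-z|)]/\Gamma(\alpha)
$$

up to both sides of the cut. This excludes an atom at $1$, and Stieltjes inversion gives the density. Equation (6) follows. Finally, $1/A=(1-z)^2y$, and $y_j$ decreases from $1$ to $0$. ∎

For an arbitrary sequence $u$, define the *forced rotor* by

$$
\vartheta=A*X,\qquad X=u+E,\qquad E_i=\omega\xi_i-\kappa\sin\vartheta_{i-1}, \tag{7}
$$

with the sine term omitted at $i=0$. The *forces* $g=W*u$ are the second differences of $A*u$. Modulo $2\pi$, the phases are $2\pi$-periodic in each $g_l$.

The C-fSM is the case $\vartheta_i=\theta_{i+1}$ and $(A*u)_i=\theta_0+(i+1)I_0-\kappa A_i\sin\theta_0$. For it, $|g_l|\le C\kappa w_l$ when $l\ge2$, and

$$
I_n-I_0=\beta\sum_{i<n}(n-i)^{\beta-1}E_i-\beta\kappa n^{\beta-1}\sin\theta_0 . \tag{8}
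$$

The forced rotor can be *restarted*. Given the noise before time $L$, the sequence $(\vartheta_{L+i})_{i\ge0}$ is a forced rotor with new forces $g'$. Each difference $g_i'-g_{L+i}$ depends only on that noise and on $g_0,\dots,g_{L-1}$. For $i\ge2$,

$$
g_i'=g_{L+i}+\sum_{j<L}W_{L+i-j}E_j-\kappa W_i\sin\vartheta_{L-1}. \tag{9}
$$

Fix $p\ge0$ and a measurable function $O$ on the two-torus with $|O|\le1$. Let $f_n=\mathbb E\,O(\vartheta_{n-p},\vartheta_n)$, viewed as a function of $u$ or of $g$. For $n<p$ we let $O$ depend on $\vartheta_n$ only. As a Gaussian convolution in $u$, the function $f_n$ is smooth.

**Proposition 1.** *Let $3/2<\alpha<2$, $N\ge1$ and $\Theta=\kappa^{-N}(1+p)^2$. For large $\kappa$ and all forces,*

$$
|\partial_{g_l}f_n|\le\Theta\, w_{n-l}\qquad(\ell\le l\le n), \tag{10}
$$

$$
|f_n(g)-f_n(\tilde g)|\le\Theta\Big[w_n+\sum_{l=\ell}^n w_{n-l}|g_l-\tilde g_l|\Big]\qquad(n\ge4\ell+p). \tag{11}
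$$

*The same bounds hold with $f_n$ replaced by any $\partial_{u_i}f_n$.*

It suffices to prove Eqs. (10) and (11) for an auxiliary rotor. In it, $\omega$ is replaced by $\tau$ and

$$
\vartheta_i=(A*X)_i+\tau\zeta_i ,
$$

where the *jitters* $\zeta_i$ are independent standard Gaussians, omitted at the observation times $n-p$ and $n$.

Indeed, the jitter amounts to adding $\tau A^{-1}*\zeta$ to $u$, and by Lemma 1 this vector has covariance at most $16\tau^2$. Since $\omega^2\ge18\tau^2$,

$$
f_n(u)=\mathbb E f_n^{\rm aux}(u+\tau\xi''+\Xi)
$$

for independent Gaussian vectors $\xi''$ and $\Xi$, the first of them standard. Translation preserves Eqs. (10) and (11). The derivative $\partial_{u_i}$ inserts a factor $\xi_i''/\tau$, which is absorbed by increasing $N$.

For the rest of this section $f_n$ refers to the auxiliary rotor, for which Eq. (9) also holds.

We expand $f_n$ in modes $e^{\mathrm iQ\cdot g}=e^{\mathrm ik\cdot u}$, where $Q\in\mathbb Z^{n+1}$ is extended by zero and

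$$
Q_l=\sum_{i\ge0}y_ik_{l+i}. \tag{12}
$$

These are the analogues of the Fourier paths of Ref. [7]. Convolutions in $u$ multiply each mode by a number, so they commute. Our task is to show that the modes with $Q_\ell\ne0$ contribute very little.

### B. Localization in time

Let $\rho_j=\sup|\partial_{g_\ell}f_{\ell+j}|$, with the supremum over $g$ and $O$. It is finite by Gaussian smoothing. Restarting at $l-\ell$ gives $|\partial_{g_l}f_n|\le\rho_{n-l}$ for $l\ge\ell$. Fix $J$, consider $n\le\ell+J$, and put

$$
R=\max_{j\le J}\rho_j/w_j,\qquad \mathcal E=[R+(1+p)^2]\,w_n .
$$

We first claim that, for $n\ge4\ell+p$,

$$
|f_n(g)-f_n(\tilde g)|\le CR\Big[\kappa\ell w_n+\sum_{l=\ell}^nw_{n-l}|g_l-\tilde g_l|\Big]. \tag{13}
$$

Only the dependence on $g_0,\dots,g_{\ell-1}$ needs proof. Averaging $f_n$ over $g_\ell,\dots,g_{2\ell-1}$ changes it by at most $CR\ell w_n$. By restarting at $\ell$, this average equals $\mathbb E\bar f(g')$, where $\bar f$ is the average of $f_{n-\ell}$ over its first $\ell$ forces.

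Equation (9) gives $\mathbb E|g_i'-g_{\ell+i}|\le C\kappa\ell w_i$ for $i\ge\ell$. So $\mathbb E\bar f(g')$ is within $CR\kappa\ell w_n$ of $\bar f(g_\ell,g_{\ell+1},\dots)$, which does not involve $g_0,\dots,g_{\ell-1}$. This proves Eq. (13).

For $L\ge\ell$, let $P_u$ be the law of $X_{<L}=(X_0,\dots,X_{L-1})$, and let $V=\mathbb E[O\,|\,X_{<L}]$. The function $V$ does not depend on $u_0,\dots,u_{L-1}$, and $f_n(u)=\int V\,dP_u$. Moreover,

$$
|V(X)-V(\tilde X)|\le C\mathcal E L^2\big(\kappa\ell+\|X-\tilde X\|_1\big). \tag{14}
$$

If $n\ge2(L+4\ell+p)$, this follows from Eqs. (9) and (13). Otherwise it follows from $|V|\le1$ and $1/w_n\le CL^2(1+p)^2$.

Now let $Tf(u)=\int f(u+z)\,d\varrho(z)$, where $\varrho$ is a signed measure on the first $L$ coordinates. Suppose that $\varrho$ has total mass zero, that $\int(1+\|z\|_1)^2d|\varrho|\le\mathcal M$, and that $\sup_u\|TP_u\|\le\delta$. Then

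$$
\|Tf_n\|\le C\mathcal E\,\kappa L^3\sqrt{\delta\mathcal M}. \tag{15}
$$

To see this, integrate $V(X)-V(u_{<L})$ against $TP_u$. Then apply Eq. (14), the Cauchy–Schwarz inequality and $\mathbb E\|E_{<L}\|_1^2\le C\kappa^2L^2$.

### C. Short scales: strong kicks and integrality

Fix a smooth probability density $\chi_+$ of rapid decay whose Fourier transform is supported in $[-1,1]$. Let $e_i$ be the $i$th unit vector, and define

$$
M_if(u)=\int f(u+bte_i)\chi_+(t)\,dt .
$$

This operator is a contraction, and it removes all modes with $|k_i|\ge1/b$.

**Lemma 2.** *If $S\subset[0,L)$ has $r$ elements, then $\big\|\prod_{i\in S}(1-M_i)P_u\big\|\le Cb^{3-r/(m+1)}$.*

*Proof.* Let $\mathcal N(s)=\{\vartheta:|\cos\vartheta|<s\}$. At a time $i$ with jitter, given $X_{\le i}$, the phase $\vartheta_i$ has a density on the circle with supremum and variation at most $C/\tau$. Change variables on the two arcs outside $\mathcal N(s)$. The corresponding part of the law of $\kappa\sin\vartheta_i$ then has a density with variation at most

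$$
C/(\kappa\tau s)\le C/(b^4s). \tag{16}
$$

A density of mass at most one and variation $\mathcal V$ gives mass at most $Cs'(1+\mathcal V)$ to any translate of $\mathcal N(s')$. Given $X_{\le i}$, the variable $\vartheta_{i+1}+\kappa\sin\vartheta_i$ is independent of $\vartheta_i$. Therefore, for $bs\le b^{-2}$,

$$
\mathbb P\big(\vartheta_{i+1}\in\mathcal N(bs)\,|\,X_{\le i}\big)\le\mathbb P\big(\vartheta_i\in\mathcal N(s)\,|\,X_{\le i}\big)+C/b .
$$

Start at $s=b^{-2-m}$, where the probability on the right is at most $Cs/\tau\le C/b$. If the times $i,\dots,i+m$ all carry jitter, iteration gives

$$
\mathbb P\big(\vartheta_{i+m}\in\mathcal N(b^{-2})\,|\,X_{\le i}\big)\le C/b. \tag{17}
$$

The density of $P_u$ is a product $\prod_i\varphi_i(X_i-u_i\,|\,X_{<i})$ of transition densities, and $M_i$ acts on the $i$th factor only. If time $i-1$ carries jitter, Eq. (16) with $s=b^{-2}$ gives

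$$
\|(1-M_i)\varphi_i\|_{L^1}\le2\,\mathbb P\big(\vartheta_{i-1}\in\mathcal N(b^{-2})\,|\,X_{<i}\big)+C/b .
$$

We can select at least $r/(m+1)-3$ sites of $S$, spaced by at least $m+1$, each preceded by $m+1$ times with jitter. For the other sites we bound the norm of $1-M_i$ by $2$. Now integrate from the last variable backwards. By Eq. (17), each selected site contributes a factor $C/b$. ∎

The next lemma is where the non-integer order matters. Write $\nabla Q_j=Q_j-Q_{j+1}$.

**Lemma 3.** *Fix $r,B\ge1$. There is $d$ such that the following holds for large $\kappa$. Let $(k_j)_{j\ge-\ell}$ be finitely supported, and let all the $Q_j$ in Eq. (12) be integers. Suppose that $|k_j|\le\kappa^B(1+|j|)^B$ for all $j$, and that $|k_j|>1/b$ for at most $r$ indices with $|j|\le\ell$. Then $\nabla^dQ_0=0$.*

*Proof.* Put $\eta_{r+1}=\epsilon/(16m+16)$. For $a=r+1,\dots,0$ in turn, choose an integer $d_a$, larger than those already chosen, and then, if $a\ge1$, a number $\eta_{a-1}\in(0,\eta_a)$, so that

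$$
\eta_a(d_a-B-1)\ge B+1,\qquad \eta_{a-1}(d_a+2r)\le\epsilon/8 .
$$

We show that $d=d_0$ works.

Call $j$ exceptional if $|k_j|>1/b$. One of the $r+1$ shells $\kappa^{\eta_a}<|j|\le\kappa^{\eta_{a+1}}$ has no exceptional index. Let $h<h'$ be the integer parts of its radii, and let $S$ be the set of exceptional indices in $[-h,h]$. By Eq. (6), for fixed $e\ge d_{a+1}$ and $-h'\le j\le0$,

$$
\nabla^eQ_j=\sum_{i\ge0}c^e_ik_{j+i}=\Phi_e(j)+O(1/b),\qquad
\Phi_e(j)=\sum_{s\in S,\ s\ge j}c^e_{s-j}k_s. \tag{18}
$$

The choice of the $d_a$ makes $\Phi_e(j)=O(1/b)$ in two cases:

- $e=d_{a+1}$ and $j\le-h'/2$;
- $e=d_a$ and $j\le-2h$.

In both cases the integer $\nabla^eQ_j$ must vanish.

Now fix $e=d_{a+1}$. By the second case, $\nabla^eQ$ is a polynomial of bounded degree on $[-h',-2h]$. By the first, this polynomial is zero. Hence $\Phi_e=O(1/b)$ on that interval.

Let $P(t)=\sum_{s\in S}k_st^{s+h}$ and $k_*=\max_S|k_s|$, with $k_*=0$ if $S$ is empty. Equation (6) gives

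$$
\int P(t)^2\,t^{h-e}(1-t)^e\,d\nu=\Big|\sum_{s\in S}k_s\Phi_e(-s-3h)\Big|\le Ck_*/b .
$$

For $1\le x\le2$, the values $P(e^{-(x+i)/h})$ with $0\le i<|S|$ are obtained from the numbers $k_s\exp[-x(s+h)/h]$ by a Vandermonde matrix. Its nodes $\exp[-(s+h)/h]$ lie in $(0,1]$ and are separated by $c/h$, so its inverse has norm at most $Ch^{r-1}$. Thus

$$
\int_1^{r+1}P\big(\exp(-x/h)\big)^2dx\ge c\,h^{2-2r}k_*^2 .
$$

The density of $\nu$ is bounded below near $1$. The integral against $\nu$ is therefore at least $c\,h^{-e-2r}k_*^2$, and

$$
k_*\le Ch^{e+2r}/b\le Cb^{-1/2}.
$$

Equation (18) now gives $|\nabla^{d_0}Q_0|<1$, so this integer is zero. ∎

Let $\Pi_l$ remove all modes with $\nabla^dQ_l\ne0$. It is an average over a circle of translations of $g$, and hence a contraction.

**Lemma 4.** *Given $N$ and $B_0$, there is $d$ such that $\|f_n-\Pi_lf_n\|\le C\kappa^{-N}\mathcal E$ for $\ell\le l\le\kappa^{B_0}$.*

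*Proof.* Let $\mathcal J=[l-\ell,l+\ell]$ and

$$
G=\sum_{S\subset\mathcal J,\ |S|<r}\ \prod_{i\in S}(1-M_i)\prod_{i\in\mathcal J\setminus S}M_i .
$$

Expand $1=\prod_{i\in\mathcal J}[M_i+(1-M_i)]$ from left to right, stopping at the $r$th factor of the form $1-M_i$. This writes $1-G$ as a sum of at most $(2\ell+1)^r$ terms. Each is a product of $r$ such factors and some contractions. Lemma 2 and Eq. (15) give

$$
\|(1-G)f_n\|\le C\kappa^{C'}b^{-r/(4m+4)}\mathcal E ,
$$

with $C'$ independent of $r$. Fix $r$ so that this is at most $C\kappa^{-N}\mathcal E$.

Define $U_i$ like $M_i$, with $b$ replaced by $[\kappa(1+i)]^{-B_1}$, and let $U=\prod_{i\le n}U_i$. The Gaussian noise gives

$$
\|(1-U_i)P_u\|\le C\tau^{-1}[\kappa(1+i)]^{-B_1}.
$$

For $B_1>8$, telescoping and Eq. (15) yield $\|f_n-Uf_n\|\le C\kappa^{5-B_1/2}\mathcal E$. Since $G$ has norm at most $C\ell^r$, a large $B_1$ ensures that

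$$
\|f_n-GUf_n\|\le C\kappa^{-N}\mathcal E .
$$

After the origin is moved to $l$, every mode of $GUf_n$ satisfies the hypotheses of Lemma 3 for a suitable $B$. Hence $(1-\Pi_l)GUf_n=0$, and the lemma follows. ∎

### D. Long scales: Gaussian smoothing

So far we have not used $\alpha>3/2$. Now let $H=\alpha-3/2>0$. Fix a real even Schwartz function $\chi$ whose Fourier transform equals $1$ near $0$ and vanishes outside $(-1,1)$. If $\mathcal G_s$ is the Gaussian density of width $s$, Taylor's formula gives, for every $N$,

$$
\|\mathcal G_s-\chi*\mathcal G_s\|_{L^1}\le Cs^{-N}. \tag{19}
$$

**Lemma 5.** *Suppose $|v_i|\le Z^{-1}(1+i)^{-(1+H)/2}$ with $Z\ge\kappa^2$. There is a convolution operator $T$ that removes all modes with $|v\cdot k|\ge1$ and satisfies $\|f_n-Tf_n\|\le CZ^{-N}\mathcal E$ for every $N$.*

*Proof.* Let $v^{(j)}$ be the restriction of $2(j+1)^2v$ to $2^j\le1+i<2^{j+1}$. Put

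$$
T_jf(u)=\int f(u+tv^{(j)})\chi(t)\,dt,\qquad T=\prod_jT_j .
$$

Only finitely many factors act on $f_n$. A surviving mode has $|v\cdot k|\le\sum_j1/[2(j+1)^2]<1$.

The law $P_u$ is the image of the law of $u+\tau\xi$ under a Markov kernel independent of $u$. By Eq. (19), $\|(1-T_j)P_u\|\le Cs_j^{-N'}$ for every $N'$, where

$$
s_j=\tau/\|v^{(j)}\|_2\ge cZ^{1/2}2^{jH/4}.
$$

Apply Eq. (15) with $L=\max(\ell,2^{j+1})$ and $\mathcal M=CL^2$. The telescoping bound

$$
\|f_n-Tf_n\|\le\sum_j\|\chi\|_{L^1}^{\,j}\,\|(1-T_j)f_n\|
$$

then gives the claim when $N'$ is large. ∎

*Proof of Proposition 1.* Let $L_0=\lceil\kappa^{6/H}\rceil$ and $\Pi=\prod_{l=\ell}^{\ell+L_0}\Pi_l$. By Lemma 4, for any prescribed $N$ we may choose $d$ so that $\|f_n-\Pi f_n\|\le C\kappa^{-N}\mathcal E$.

In every mode of $\Pi f_n$, the sequence $Q$ is a polynomial of degree less than $d$ on $[\ell,\ell+L_0]$. Hence $Q_\ell=\psi\cdot Q$ for fixed weights $\psi$ on that interval with $|\psi_l|\le C/L_0$. To construct them, take $L_0\psi_l$ to be a polynomial of degree less than $d$ in $(l-\ell)/L_0$. The linear system for its coefficients converges to the invertible Hilbert matrix.

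By Eq. (12), $Q_\ell=v\cdot k$ with $v=y*\psi$. Equation (6) gives

$$
|v_i|\le C(L_0+i)^{-\beta}\le\kappa^{-2}(1+i)^{-(1+H)/2}.
$$

So Lemma 5 applies, and all modes of $T\Pi f_n$ have $Q_\ell=0$.

Let $f^{q}$ be the part of $f_n$ with $Q_\ell=q$. This projection is a contraction, so for $q\ne0$,

$$
\|f^q\|\le\|f_n-\Pi f_n\|+\|f_n-Tf_n\|\le C\kappa^{-N}\mathcal E .
$$

For $|q|\ge\kappa^4$, apply Lemma 5 directly with $Z=|q|^{1/2}$ and $v_i=y_{i-\ell}/q$, extended by zero for $i<\ell$. This gives $\|f^q\|\le C|q|^{-N}\mathcal E$. Since $N$ is arbitrary,

$$
\|\partial_{g_\ell}f_n\|\le\sum_q|q|\,\|f^q\|\le C\kappa^{-N}\mathcal E .
$$

Taking $n=\ell+j$ with $j\le J$, we obtain

$$
R\le C\kappa^{-N}[R+(1+p)^2].
$$

Thus $R\le2C\kappa^{-N}(1+p)^2$, uniformly in $J$. After increasing $N$, this proves Eq. (10), and Eq. (13) gives Eq. (11). ∎

## III. RIGOROUS ESTIMATE OF $\langle I_n^2\rangle$

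We return to Eq. (7). Let $\mathcal F_L$ be generated by the noise before time $L$. Following Hannan [11], we use the projections $\mathcal P_j=\mathbb E[\,\cdot\,|\mathcal F_{j+1}]-\mathbb E[\,\cdot\,|\mathcal F_j]$.

### A. Correlations of the kicks

Resample $\xi_j$ and restart at $j+1$. By Eq. (9), each force $g'_l$ with $l\ge2$ changes by $O(\kappa w_l)$ in every $L^s$. We use Eq. (11) with $O=\sin\vartheta$ when $i-j\ge4\ell+2$, and the trivial bound otherwise. For arbitrary forces this gives

$$
\|\mathcal P_jE_i\|_{L^s}\le C_s\kappa^3w_{i-j},\qquad |\mathrm{Cov}(E_i,E_{i+p})|\le C\kappa^6w_p . \tag{20}
$$

The second bound follows from the first by orthogonality.

When $g=0$, symmetry gives $\mathbb E\sin\vartheta_i=0$. For the forces of the C-fSM, Eq. (11) therefore gives $|\mathbb EE_i|\le C\kappa^3w_i$. In particular, $\langle I_n-I_0\rangle\to0$.

For $i,p\ge1$, Gaussian integration by parts yields

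$$
\mathbb EE_iE_{i+p}=\kappa^2\,\mathbb E[\sin\vartheta_{i-1}\sin\vartheta_{i+p-1}]-\kappa\omega^2\,\partial_{u_i}\mathbb E\sin\vartheta_{i+p-1}. \tag{21}
$$

Both terms have zero average over $g_{i+p-1}$. For $i>\ell$, Eq. (10) thus bounds them by $C\kappa^{-N}(1+p)^2$, for any $N$. In the same way, $\mathbb EE_i^2=\kappa^2/2+\omega^2+O(\kappa^{-N})$.

Use this bound for $p\le\kappa^{N/4}$, and use Eq. (20) and the bound on the means for larger $p$. Since $N$ is arbitrary,

$$
\sum_{p\ge1}\ \sup_{i>\ell}|\mathbb EE_iE_{i+p}|\le C\kappa^{-N}.
$$

Consequently, for all finitely supported real $c_i$,

$$
\mathbb E\Big(\sum_{i>\ell}c_iE_i\Big)^2=\Big[\frac{\kappa^2}2+\omega^2+O(\kappa^{-N})\Big]\sum_{i>\ell}c_i^2. \tag{22}
$$

### B. Proof of Theorem 1

*(i)* Take $c_i=\beta(n-i)^{\beta-1}$ for $i<n$. When $n\ge2\ell+2$, the terms of Eq. (8) omitted from Eq. (22) have $L^2$ norm at most $C\kappa\ell n^{\beta-1}$. Since $\|c\|_2\asymp n^{\beta-1/2}$, they cause a relative error of at most $C\ell^2n^{-1/2}$. For smaller $n$, the trivial estimate $|\delta_n|\le Cn$ gives the same bound. As $\ell^2\le CK^\epsilon$ and $\beta\kappa=K/\Gamma(\alpha-1)$, Eq. (4) follows.

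*(ii)* From now on constants may depend on $\kappa$. For fixed $p$, let $\Psi_i(g)=\mathbb EE_iE_{i+p}$. By Eq. (21) and its analogue for $p=0$, this function obeys Eq. (11) with a constant depending on $p$.

For the C-fSM, and also for $g=0$, Eq. (9) gives $\mathbb E|g_l'|\le C(1+l)^{1-\gamma}$ for $l\ge2$, uniformly in $L$. Hence, for large $i-L$,

$$
\mathbb E\big|\mathbb E[E_iE_{i+p}|\mathcal F_L]-\Psi_{i-L}(0)\big|\le C_p\,(i-L)^{1-\gamma}. \tag{23}
$$

Taking $g=0$ shows that $\Psi_i(0)$ is a Cauchy sequence. Call its limit $\mathcal C_p$. Then $\mathbb E[E_iE_{i+p}|\mathcal F_L]\to\mathcal C_p$ in $L^1$ as $i-L\to\infty$, uniformly in $L$. Likewise $\mathbb E[E_i|\mathcal F_L]\to0$.

Put $D_*=\mathcal C_0+2\sum_{p\ge1}\mathcal C_p$ and $D=\Gamma(\alpha)^2D_*$. The weights in Eq. (8) satisfy $\sum_ic_ic_{i+p}/\|c\|_2^2\to1$, and any fixed set of indices contributes negligibly. Dominated convergence, justified by Eq. (20), gives the limit in Eq. (5). The estimate of $D$ follows from Sec. III A.

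*(iii)* Consider a linear combination of the variables $n^{-H}I_{\lfloor nt\rfloor}$ at finitely many times. Up to $o(1)$ it equals $\sum_ic_iE_i$, where

$$
\max_i|c_i|\le Cn^{-H},\qquad \sum_i(c_{i+1}-c_i)^2\le Cn^{-2H}.
$$

Moreover, $D_*\sum_ic_i^2$ converges to the variance of the claimed limit.

Divide time into blocks of length $L_*=\lceil\ln n\rceil$, and let $L(i)$ be the start of the block containing $i$. By Eq. (20), replacing $c_i$ by $c_{L(i)}$ causes an error that vanishes in $L^2$.

The sum $\sum_ic_{L(i)}\mathbb E[E_i|\mathcal F_{L(i)}]$ also vanishes in $L^2$. Its mean tends to zero, and by orthogonality and the Cauchy–Schwarz inequality its variance is at most

$$
C\sum_ic_{L(i)}^2\sum_{j<L(i)}w_{i-j}\le CL_*^{1-\gamma}.
$$

What remains is a sum of martingale differences indexed by the blocks. By Eqs. (20) and (23), the conditional variance of an unweighted block sum is $L_*[D_*+o(1)]$ in $L^1$, uniformly over the blocks. The fourth moments of the martingale differences sum to $O(L_*^3n^{-2H})$, which tends to zero. The martingale central limit theorem [12, Corollary 3.1] gives convergence of the finite-dimensional distributions.

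Finally, Burkholder's inequality, Eq. (20) and the bound on the means give $\|\sum_ic_iE_i\|_{L^s}\le C_s\|c\|_2$ for $s\ge2$. Thus $\|I_n-I_{n'}\|_{L^s}\le C_s|n-n'|^H$, and Kolmogorov's criterion gives tightness. ∎

### C. Proof of Theorem 2

Set $\vartheta_i=\theta_{i+1}+\phi_{i+1}$. The new noise adds $\sigma_1\xi_l'$ to each force $g_l$. At a restart, its past changes only $g_0'$ and $g_1'$ directly, so Eqs. (9) and (13) remain valid. We define $P_u$ and $V$ conditionally on $\xi'_{<L}$. Equations (14) and (15) and Lemmas 2–4 then hold uniformly in that conditioning. Only Lemma 5 must be replaced.

For $\psi$ supported in $[0,L)$ with $L\ge\ell$, let

$$
T_\psi f(g)=\int f(g+t\psi)\chi(t)\,dt .
$$

This removes the modes with $|\psi\cdot Q|\ge1$.

Conditioning on $\xi'_{<L}$ writes $f_n$ as a Gaussian convolution of width $\sigma_1$ in the first $L$ forces. The function being convolved has oscillation at most $C\mathcal E\kappa L^3$ in those forces, by the argument used for Eq. (14). Equation (19) gives, for every $N$,

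$$
\|f_n-T_\psi f_n\|\le C\big(\|\psi\|_2/\sigma_1\big)^N\mathcal E\,\kappa L^3 .
$$

In the proof of Proposition 1, now take $L_0=\lceil\kappa^{4a}\rceil$. The weights $\psi$ constructed there satisfy $\|\psi\|_2/\sigma_1\le C\kappa^{-a}$, so $T_\psi$ can replace $T$. For $|q|\ge\kappa^{2a}$, use $\psi=e_\ell/q$. Proposition 1 follows as before.

Section III A is unchanged when $\xi'$ is included in the filtration. In the proof of part (i), we now use $\|c\|_2\ge\beta$. This gives the relative error $C\ell^2n^{\alpha-2}$. ∎

## IV. DISCUSSION AND CONCLUSIONS

For the weakly perturbed maps considered here, the two fitted functions in Eq. (2) are now determined. Up to a relative correction $2\sigma^2/K^2+O(K^{-N})$ in the prefactor, the long-time law is as follows, with $\zeta$ the Riemann zeta function.

| Order | $\mu(\alpha)$ | Limiting form of $f(\alpha)\,n^{\mu}$ |
|---|---|---|
| $3/2<\alpha<2$ (Theorem 1) | $2\alpha-3$ | $n^{2\alpha-3}/(2\alpha-3)$ |
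| $\alpha=3/2$ (Theorem 2) | $0$ | $\ln n$ |
| $1<\alpha<3/2$ (Theorem 2) | $0$ | $\zeta(4-2\alpha)$ |

Thus the exponent is tunable only above $\alpha=3/2$. The sum in Eq. (4) approaches its asymptotic form slowly near that value. At $\alpha=3/2$ its logarithmic slope is about $1/\ln n$, or $0.08$ at $n=10^5$. This offers an explanation for the rounded curve $\mu(\alpha)$ obtained from finite-time fits in Ref. [3].

The memory also removes the $K^{-1/2}$ corrections known for the CSM [7]. At $\alpha=2$ the kernel $y$ is constant, and an isolated $k_j$ of integer size is compatible with integer $Q$. Lemma 3 rules out such sparse Fourier paths at non-integer order. Accordingly, Eq. (5) has no correction of any finite order in $1/K$.

Three limitations should be stated.

First, we prove nothing about $\sigma=0$. The exponent $-1$ in Eq. (3) cannot be lowered in Proposition 1. To see this, choose forces for which $\vartheta\equiv\pi/2$ is a noiseless solution, and let $\sigma\le K^{-1-\epsilon}$. On the event $\max_{i\le\ell}|\xi_i|\le\ell$, induction in Eq. (7) gives $|\vartheta_i-\pi/2|\le2(\ell+1)^3\omega$ for $i\le\ell$. Hence $\mathbb E\sin\vartheta_\ell\to1$, although its average over $g_\ell$ is zero. This contradicts Eq. (10). The argument does not decide whether Theorem 1 survives for weaker noise.

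Second, we do not know whether the extra noise in Theorem 2 can be removed. A momentum kick is equivalent to shifting the noise by a multiple of $y$, and $y$ is square summable exactly when $\alpha>3/2$. Shifting Gaussian noise to erase a long memory is familiar from Hairer's work [13]. The threshold also resembles the roughening of the long-range discrete Gaussian chain [14], although we use no result about that model.

Third, $K_0$ has not been estimated, so the theorems do not certify any particular kick strength used in simulations.

## References

[1] V. E. Tarasov, J. Phys. A **42**, 465102 (2009).

[2] M. Edelman, Commun. Nonlinear Sci. Numer. Simul. **16**, 4573 (2011).

[3] J. A. Méndez-Bermúdez and R. Aguilar-Sánchez, *Tunable subdiffusion in the Caputo fractional standard map*, arXiv:2403.10752.

[4] J. A. Méndez-Bermúdez and R. Aguilar-Sánchez, *Dissipative fractional standard maps: Riemann-Liouville and Caputo*, arXiv:2408.04861.

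[5] J. A. Méndez-Bermúdez, R. Aguilar-Sánchez, J. M. Sigarreta, and E. D. Leonel, Phys. Rev. E **109**, 034214 (2024).

[6] A. Blumenthal, J. De Simoi, and K. Zhang, *Diffusion limit for a slow-fast standard map*, arXiv:1806.06398.

[7] A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980); A. B. Rechester, M. N. Rosenbluth, and R. B. White, Phys. Rev. A **23**, 2664 (1981).

[8] A. Blumenthal, J. Xue, and L.-S. Young, Ann. of Math. **185**, 285 (2017).

[9] J.-G. Liu and R. L. Pego, *On generating functions of Hausdorff moment sequences*, arXiv:1401.8052.

[10] *NIST Digital Library of Mathematical Functions*, Eq. 25.12.12.

[11] E. J. Hannan, Z. Wahrsch. Verw. Gebiete **26**, 157 (1973).

[12] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980).

[13] M. Hairer, Ann. Probab. **33**, 703 (2005).

[14] C. Garban, *Invisibility of the integers for the discrete Gaussian chain via a Caffarelli-Silvestre extension of the discrete fractional Laplacian*, arXiv:2312.04536.
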